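\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}[1]{\mathrm{K}\mathbf{Var}_{#1}}
\newcommand{\Kh}[1]{\hat{\mathrm{K}}\mathbf{Var}_{#1}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\blk}[3]{\left(\begin{smallmatrix}#1&#2\\0&#3\end{smallmatrix}\right)}
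\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\title[Character varieties with punctures of Jordan type]{Character varieties with punctures of Jordan type in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using pseudo-quotients, Gonz\'alez-Prieto computed the virtual classes of the $\SL_2$-character varieties of a surface with punctures of Jordan type. We extend this computation to every rank, with no genericity condition on the eigenvalues. For $\GL_n$ we obtain a closed formula in the localized Grothendieck ring of varieties. For $\SL_n$ we obtain a closed formula for the $E$-polynomial. The latter holds for virtual classes in genus zero and, given the class of the representation variety, in every genus when $n$ is prime.
\end{abstract}

\maketitle

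\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, let $G$ be $\GL_n(k)$ or $\SL_n(k)$, and let $\Sigma_g$ be the closed orientable surface of genus $g$. A parabolic structure $Q$ consists of finitely many punctures of $\Sigma_g$, each labelled by a conjugacy class $\lambda_i\subseteq G$. The representations of the punctured surface group with these local monodromies form a variety $\fX_G(\Sigma_g,Q)$. Its quotient by conjugation is the parabolic character variety $\cR_G(\Sigma_g,Q)$. A basic problem is to find the $E$-polynomial of this quotient or, better, its virtual class in the Grothendieck ring $\K{k}$.

The arithmetic approach to this problem counts points over finite fields \cite{HRV,Mereb}. It covers $\GL_n$ with generic eigenvalues \cite{HLRV,Letellier}, and reductive groups when a regular unipotent puncture is accompanied by a regular semisimple one \cite{KNP}. In these situations the stabilizers are as small as possible, so one counts representations and divides by the order of the group.

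The geometric approach cuts the variety into explicit pieces. It was carried out in rank $2$ in \cite{LMN,MM}. In higher rank, Mellit \cite{Mellit} and Su \cite{Su} constructed cell decompositions for generic eigenvalues in the presence of a regular semisimple puncture.

The third approach uses Topological Quantum Field Theories, and gives formulas for $\SL_2$-representation varieties with any number of punctures of Jordan type \cite{GP2}. Starting from these formulas, Gonz\'alez-Prieto \cite{GP} obtained the virtual classes of the corresponding character varieties, and proposed higher rank as a problem. The passage to the quotient is delicate here. Non-semisimple representations have closed orbits, so they survive in the quotient, and their stabilizers vary. In rank $2$ only one stratum has a non-central stabilizer. In rank $n$, one meets iterated self-extensions of representations of all smaller ranks.

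In this paper we treat every rank. Let $J$ be the unipotent Jordan block. We say that $Q$ is of \emph{Jordan type} if each $\lambda_i$ is the class of $\zeta_iJ$ or of $\zeta_i\Id$, with $\zeta_i^n=1$. Let $r$ be the number of classes of the first kind, and set
$$
m=2g-2+r,\qquad \sigma=\prod_i\zeta_i^{-1},\qquad \beta=(-1)^r(q-1)^{r-1},
$$
where $q=[\mathbb A^1_k]$. We assume that $r\geq1$ and $m\geq0$, and we write $\delta$ for the order of $\sigma$. Define integers $f_{a,l}$ and polynomials $y_N\in\ZZ[q]$ by
\begin{align*}
\sum_{l\geq0}T^l\prod_{i=1}^l(1-q^i)^m&=\prod_{a\geq0,\ l\geq1}(1-q^aT^l)^{-f_{a,l}},\\
\sum_{N\geq0}y_NT^N&=\prod_{a\geq0,\ \delta\mid l}\left(\frac{1-q^aT^l}{1-q^{a+1}T^l}\right)^{f_{a,l}}.
\end{align*}
Put $y'_N=\sum_{l<N}y_l$ and $y''_N=\sum_{l<N}(N-1-l)y_l$. Let $\Kh{k}$ be the localization of $\K{k}$ at $q,q-1,\ldots,q^n-1$. For $n=2$ this is the ring used in \cite{GP}.

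\begin{theorem*}
For every $n$ and every $Q$ of Jordan type as above, the following holds in $\Kh{k}$:
$$
[\cR_{\GL_n}(\Sigma_g,Q)]=(q-1)\sum_{d=1}^n(-q)^{-rd}\,q^{m\left(nd-\binom{d+1}{2}\right)}\,c_d .
$$
Here $c_n=(1-q^{-1})^{-r}y_n$. For $d<n$, let $a$ be the remainder of $n$ modulo $d$ and let $b=d-a$. Then
$$
c_d=y_ay_b+2y_1y'_ay'_b+y_1^2y''_ay''_b+y_1(y''_a+y''_b)+y_1/\beta .
$$
\end{theorem*}

The underlying identity, Theorem \ref{thm:relative}, holds relative to the torus of determinants. It therefore also applies to $\SL_n$.

\begin{theorem*}
For $k=\CC$ and every $n$, the $E$-polynomial of $\cR_{\SL_n}(\Sigma_g,Q)$ is given by the closed formula \eqref{eq:SL}. Over any $k$ as above, the same formula gives:
\begin{itemize}
\item the class $[\cR_{\SL_n}(\Sigma_g,Q)]\in\Kh{k}$, if $g=0$;
\item the class $[\cR_{\SL_n}(\Sigma_g,Q)]-[\fX_{\SL_n}(\Sigma_g,Q)]/[\PGL_n]\in\Kh{k}$, if $n$ is prime and the terms with $d=n$ are omitted.
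\end{itemize}
\end{theorem*}

For $n=2$, the last item and the value of $[\fX_{\SL_2}(\Sigma_g,Q)]$ used in \cite{GP} give back the theorem of \cite{GP}, with one sign corrected (Example \ref{ex:2}). The strongest statement one could ask for is formula \eqref{eq:SL} in $\K{k}$ itself, for all $n$ and $g$. We do not prove this. Remark \ref{rmk:limit} says where the argument stops.

The proof has three steps. Section \ref{sec:rep} shows that the class of the $\GL_n$-representation variety is a rational function of $q$. It combines triangulations of surfaces carrying flags, an idea of Fock--Goncharov \cite{FG} and Mellit \cite{Mellit}, with two classical tools from the representation theory of $\GL_n$: Gelfand's commutativity argument and the Bernstein--Zelevinsky filtration. Section \ref{sec:quot} passes to the quotient by classifying representations together with a nilpotent endomorphism. Section \ref{sec:count} identifies the resulting rational functions by counting points.

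\section{The Grothendieck ring of varieties and quotients}\label{sec:K}

\subsection{Calculations in $\K{k}$}\label{sec:calc}

For a variety $S$, let $\Kh{S}$ be the Grothendieck group of $S$-varieties, localized at $q,q-1,\ldots,q^n-1$. An element of $\Kh{k}$ is called \emph{Tate} if it lies in the subring generated by $q$ and the inverses of these elements. We use the following standard facts.

\begin{itemize}
\item An identity in $\Kh{S}$ may be checked on the fibre over each scheme-theoretic point of $S$. This follows by spreading out and Noetherian induction.
\item An extension $H$ of a product of groups $\GL_N$, $N\leq n$, by a unipotent group is special, and $[H]$ is a unit of the Tate subring. Thus $H$-torsors are multiplicative, and a quotient stack $X/H$ has the well-defined class $[X]/[H]$.
\item Finitely many identities in $\Kh{S}$ can be defined over a finitely generated subring $R\subseteq k$. For every homomorphism from $R$ to a finite field, they become identities between the functions that count points in the fibres. In particular, a Tate class is determined by these counts.
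\end{itemize}

In one proof we use varieties with exponentials \cite{CL}. Their Grothendieck group over $S$ is generated by pairs $[X,f]$, with $X$ an $S$-variety and $f\colon X\to\mathbb A^1$. The relations are cut-and-paste together with $[X\times\mathbb A^1,f+t]=0$, where $t$ is the coordinate of $\mathbb A^1$. In products the functions are added. The map $[X,f]\mapsto[f^{-1}(0)]-[f^{-1}(1)]$ is a $\K{k}$-linear retraction onto $\K{S}$. Hence an identity without exponentials may be proved using them.

\subsection{Jordan modules and their orbits}

Dividing each local monodromy by $\zeta_i$ leads to the following notion.

\begin{defn}
A \emph{module} is a finite-dimensional vector space $V$ with invertible operators $A_i,B_i,U_j$ such that
$$
\prod_{i=1}^g[A_i,B_i]\prod_{j=1}^rU_j=\sigma\,\Id .
$$
It is a \emph{Jordan module} if each $N_j=U_j-\Id$ is nilpotent with one-dimensional kernel. Its \emph{rank} is $\dim V$, and
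$$
\det V=(\det A_1,\det B_1,\ldots,\det B_g)\in\TT:=\mathbb G_m^{2g}.
$$
We write $\fX_N$ for the variety of Jordan module structures on $k^N$.
\end{defn}

Thus $\fX_{\GL_n}(\Sigma_g,Q)=\fX_n$, and $\fX_{\SL_n}(\Sigma_g,Q)$ is the fibre of $\fX_n$ over $1\in\TT$. The relation determines $U_r$, so a module is given by $m+1$ free generators.

A submodule of a Jordan module is one of the spaces $\ker N_1^i$. Hence the submodules are totally ordered, and all non-zero subquotients are Jordan modules. An endomorphism is a polynomial in $N_1$, so it is a scalar plus a nilpotent endomorphism. Jordan modules of rank one exist only if $\sigma=1$, and they are then the points of $\TT$.

The $\GL_n$-orbits in $\fX_n$ correspond to the orbits in the quasi-affine slice $\{U_1=J\}$ of the unipotent part $Z_u$ of the centralizer of $J$. They are therefore closed, by the Kostant--Rosenlicht theorem. By Rosenlicht's theorem on generic quotients, $\fX_n$ has a finite invariant stratification whose strata have geometric quotients (see \cite{PV} for both results). Following \cite{GP}, the class of the character variety is the sum of the classes of these quotients. We denote their disjoint union by $\cR_n$. It maps to $\TT$, and its fibre over $1$ is $\cR_{\SL_n}(\Sigma_g,Q)$.

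The next proposition is a form of Burnside's lemma. It also shows that our classes do not depend on the stratification.

\begin{prop}\label{prop:burnside}
Let $\mathcal N$ be the variety of pairs $(V,\theta)$, where $V\in\fX_n$ and $\theta$ is a nilpotent endomorphism of $V$. Then $[\cR_n]=(q-1)[\mathcal N]/[\GL_n]$ in $\Kh{\TT}$. The same holds over any invariant constructible subset of $\fX_n$.
\end{prop}

\begin{proof}
Let $K$ be the residue field of a point of $\cR_n$, and let $O$ be the reduced fibre of $\fX_n$ over it. Then $O\cap\{U_1=J\}$ is a homogeneous space under the vector group $Z_u$, so it has a $K$-point. Hence $O=\GL_n/H$ with $H\cong\mathbb G_m\times\mathbb G_a^s$, where $s$ is the dimension of the space of nilpotent endomorphisms. The fibre of $\mathcal N$ is a vector bundle of rank $s$ over $O$, and $(q-1)q^s[O]=[\GL_n]$.
\end{proof}

\section{Representation varieties}\label{sec:rep}

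The goal of this section is to prove that $[\fX_N]$ is Tate for $N\leq n$. The induction on the rank requires a larger class of equations.

\subsection{Quadratic systems}

\begin{defn}
A \emph{word of rank} $N\leq n$ is a finite product of \emph{letters} of the following kinds:
\begin{enumerate}
\item[(a)] a constant in $\GL_N(k)$;
\item[(b)] $X$ or $X^{-1}$, where $X$ is a variable in $\GL_N$;
\item[(c)] a block matrix $\blk{W}{Z}{W'}$, where $W,W'$ are words of ranks $a$ and $N-a$, with $0<a<N$, and $Z$ is a free $a\times(N-a)$ matrix that occurs nowhere else.
\end{enumerate}
A collection of words is \emph{balanced} if each invertible variable in it occurs exactly twice, with opposite exponents. A \emph{quadratic system} is a finite set of equations $W_i=\Id$ whose words form a balanced collection.
\end{defn}

\begin{thm}\label{thm:quadratic}
The variety of solutions of a quadratic system has Tate class.
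\end{thm}

\begin{cor}\label{cor:tate}
The class $[\fX_N]$ is Tate for $N\leq n$.
\end{cor}

\begin{proof}
The equation $\sigma^{-1}\prod[A_i,B_i]\prod C_jJC_j^{-1}=\Id$ is a quadratic system. Its solutions form a torsor over $\fX_N$ under $r$ copies of the centralizer $\mathbb G_m\times\mathbb G_a^{N-1}$ of $J$.
\end{proof}

\subsection{Two convolution identities}

Let $G=\GL_N$. The group law makes $\Kh{G}$ an algebra under convolution, in which we identify an element of $G$ with the class of that point. For a word $W$, let $\langle W\rangle$ be the class of the evaluation map from the space of its variables to $G$, divided by the class of that space. We write $\int dC$ for the sum over $C\in G$ divided by $[G]$, and we put $\Av(x)=\int CxC^{-1}\,dC$. This is a central element.

Call an element \emph{parabolic} if it is a combination, with Tate coefficients, of elements $\Av\langle w\rangle$ with $w$ a balanced letter of kind (c).

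\begin{lem}\label{lem:constant}
For each $x\in G$ there are a scalar matrix $z$ and a Tate class $c$ such that $\Av(x)-cz$ is parabolic.
\end{lem}

\begin{proof}
Suppose first that $x$ has two distinct eigenvalues. Then $x$ is conjugate to $\blk{x_1}{0}{x_2}$, where $x_1$ and $x_2$ have disjoint spectra. Every $\blk{x_1}{Z}{x_2}$ is conjugate to $x$, so $\Av(x)$ is parabolic.

Otherwise, after scaling, $x=\Id+M$ with $M$ nilpotent. We use descending induction on $a=\dim\ker M$, the case $a=N$ being trivial. Let $M'$ be the operator induced on $k^N/\ker M$, and put $M_Z=\blk{0}{Z}{M'}$. Then
$$
\rk M_Z^{j+1}=\rk M'^{\,j+1}+\rk\big(Z|_{\ker M'\cap\,\mathrm{im}\,M'^{\,j}}\big).
$$
So the Jordan type of $M_Z$ is determined by the ranks of $Z$ on a fixed flag, and the locus of each type has class polynomial in $q$. The locus where $Z$ is injective on $\ker M'$ gives the type of $M$. Its class is a power of $q$ times $\prod_{i<\dim\ker M'}(q^a-q^i)$, which is a unit. On the other loci the kernel is larger. Thus the parabolic element $\Av\langle\Id+M_Z\rangle$ is a unit multiple of $\Av(x)$ plus terms covered by the induction.
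\end{proof}

\begin{lem}\label{lem:handle}
Let $H=\langle ABA^{-1}B^{-1}\rangle$ and $c=\prod_{i=1}^{N-1}(q^i-1)$. There is a parabolic element $\pi$ such that
$$
H=H\pi+c^{-2}(1-\pi)^3 .
$$
\end{lem}

\begin{proof}
Let $U\subseteq G$ be the upper unitriangular group and let $\psi(u)=\sum_iu_{i,i+1}$. The element $\varepsilon=q^{-\dim U}[U,\psi]$ is idempotent. Put $\gamma_N=\Av(\varepsilon)$. It is enough to prove that
\begin{equation}\label{eq:two}
c\,\gamma_N=1-\pi\ \text{ with $\pi$ parabolic},\qquad H\gamma_N=\gamma_N^3 .
\end{equation}

For the first identity we follow the filtration of \cite{BZ} and use induction on $N$, starting from $\gamma_1=1$. Let $U^{j}\subseteq U$ consist of the matrices whose upper left block of size $N-j$ is the identity. Let $\varepsilon_j=q^{-\dim U^j}[U^j,\psi]$, so that $\varepsilon_0=1$ and $\varepsilon_{N-1}=\varepsilon$.

For $j\leq N-2$ we have $U^{j+1}=D\ltimes U^j$, where $D\cong\mathbb G_a^{N-j-1}$ is the part of column $N-j$ above the diagonal. Both $D$ and the upper left $\GL_{N-j-1}$ preserve the pair $(U^j,\psi)$. By Fourier inversion, $1$ is the sum of the idempotents $\varepsilon_{D,\xi}$ attached to all linear forms $\xi$ on $D$. The non-zero forms make up a single $\GL_{N-j-1}$-orbit, so
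$$
\Av(\varepsilon_j)=\Av(\varepsilon_{D,0}\,\varepsilon_j)+(q^{N-j-1}-1)\Av(\varepsilon_{j+1}).
$$
The element $\varepsilon_{D,0}\,\varepsilon_j$ is the average of the matrices $\blk{\Id}{Z}{u}$, where $Z$ is free and $u$ is distributed according to the idempotent $\varepsilon$ of $\GL_{j+1}$. Inside $\Av$ we may replace this idempotent by $\gamma_{j+1}$. By induction, $\gamma_{j+1}$ is a Tate combination of classes of balanced words. Hence the first term on the right is parabolic, and the first identity follows.

The second identity rests on Gelfand's argument \cite[Theorem 49]{Steinberg}. Transposition in the antidiagonal is an anti-automorphism $\iota$ of $G$ that fixes $\varepsilon$. For a monomial matrix $w$, either $\iota(w)=w$, or $\psi(u)-\psi(w^{-1}uw)$ is a non-zero linear form on a root subgroup of $U\cap wUw^{-1}$. In the second case $\varepsilon w\varepsilon=0$. The Bruhat decomposition holds over every field, so the family $\varepsilon A\varepsilon$, $A\in G$, is fixed by $\iota$. A product $(\varepsilon A\varepsilon)(\varepsilon B\varepsilon)$ is a weighted average of elements of this family, so it is also fixed. Since $\iota$ reverses products, the families $\varepsilon A\varepsilon$ and $\varepsilon B\varepsilon$ commute.

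Inside an integral over $A$, the substitution $A\mapsto u^{-1}A$ moves a factor $\varepsilon$ from the left of $A$ to the right of $A^{-1}$. Likewise, a factor $\varepsilon$ can be moved from the left of $A^{-1}$ to the right of $A$. Apply these moves to $A,B,A,B$ in turn, each time after writing $\varepsilon=\varepsilon^2$. This gives
\begin{align*}
\varepsilon H&=\iint(\varepsilon A\varepsilon)(\varepsilon B\varepsilon)(\varepsilon A^{-1}\varepsilon)(\varepsilon B^{-1}\varepsilon)\,dA\,dB\\
&=\Big(\int\varepsilon A\varepsilon A^{-1}\varepsilon\,dA\Big)^2=\gamma_N^2\,\varepsilon .
\end{align*}
Applying $\Av$ gives the second identity in \eqref{eq:two}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quadratic}}

We argue by induction on the largest rank $N$ of an equation. If $N=1$, the equations are monomial and the solutions form a finite disjoint union of tori. Let $N>1$.

\emph{Step 1: the surface.} Take an oriented polygon for each equation of rank $N$, with its sides labelled by the letters, and glue each side $X$ to the side $X^{-1}$. The result is a compact oriented surface whose boundary sides carry letters of kinds (a) and (c). A solution of these equations is a local system of rank $N$, trivialized at the vertices, with the prescribed transport along the boundary sides. Adding an interior vertex multiplies the class by $[G]$. So, up to a unit, each component can be described by a single equation
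$$
\prod_i[A_i,B_i]\prod_jC_jw_jC_j^{-1}=\Id,
$$
where the $w_j$ are the words on its boundary circles.

Apply Lemma \ref{lem:constant} to each $w_j$ that contains only constants. In each resulting term, every boundary word is a scalar or contains a letter of kind (c). If a component has a letter of kind (c), move all its scalars to a circle containing that letter. If it has none, its equation is $\prod[A_i,B_i]=z$. Lemma \ref{lem:handle} then replaces it by terms that have a letter of kind (c) or have smaller genus. In genus zero the equation has no variables.

We may therefore assume that each component has non-empty boundary, and that each boundary circle carries a letter of kind (c). We discard the trivializations at interior vertices.

\emph{Step 2: subspaces.} Consider a side $v$ labelled $\blk{W_v}{Z_v}{W'_v}$. The standard subspace preserved by this matrix defines a flat subspace $E_v$ of the local system $\mathcal V$ along $v$. As $Z_v$ is free, the only remaining conditions at $v$ are that the induced transports on $E_v$ and $\mathcal V/E_v$ equal $W_v$ and $W'_v$.

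Contract each such side to a marked point. Between consecutive marked points $v,v'$ there are only constants. The trivializations along this boundary edge therefore amount to one isomorphism from $(\mathcal V;E_v,E_{v'})$ to a fixed vector space with two subspaces.

Cut the surface along arcs between marked points into discs with at most three corners. Each disc carries a vector space with at most three subspaces. There are finitely many isomorphism types of such configurations, because the quiver $D_4$ has finite representation type. Their automorphism groups are unit groups of finite-dimensional algebras, so they are among the groups of Section \ref{sec:calc}.

Stratify by the types of all the discs. On each stratum, add an isomorphism of each disc's configuration with a fixed model. This multiplies the class by a unit. What remains is, for each interior or boundary edge $e$, an isomorphism $\varphi_e$ between two fixed spaces with two subspaces, subject to the conditions at the marked points.

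\emph{Step 3: the new equations.} If the two pairs at some edge are not isomorphic, the stratum is empty. Otherwise, write the pair at $e$ as $E=V_1\oplus V_2$ and $E'=V_1\oplus V_3$ in $k^N=V_1\oplus V_2\oplus V_3\oplus V_4$. Up to constants,
$$
\varphi_e=\begin{pmatrix}X_1&Z_{12}&Z_{13}&Z_{14}\\0&X_2&0&Z_{24}\\0&0&X_3&Z_{34}\\0&0&0&X_4\end{pmatrix}.
$$
The maps induced on $E$, $k^N/E$, $E'$ and $k^N/E'$ are, respectively,
$$
\blk{X_1}{Z_{12}}{X_2},\qquad\blk{X_3}{Z_{34}}{X_4},\qquad\blk{X_1}{Z_{13}}{X_3},\qquad\blk{X_2}{Z_{24}}{X_4}.
$$
These are letters of kind (b) or (c) of rank less than $N$. Each $X_i$ occurs once at each end of $e$, and each $Z_{ij}$ occurs at most once.

The conditions at $v$ say that $W_v$ and $W'_v$ equal the products of these letters, and of constants, along a small arc turning around $v$. All these arcs turn in the same direction, since the surface is oriented. Hence they cross an edge in opposite directions at its two ends, so $\varphi_e$ is used at one end and $\varphi_e^{-1}$ at the other. The inverse of $\blk{X}{Z}{X'}$ is $\blk{X^{-1}}{Z'}{X'^{-1}}$, and we may take $Z'$ as the free variable in place of $Z$.

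Every $W_v$ and $W'_v$ is used once. So the new equations, together with the original equations of rank less than $N$, form a quadratic system of smaller rank. This completes the induction. \qed

\section{Parabolic character varieties}\label{sec:quot}

We now express $[\cR_n]$ in terms of $[\fX_1],\ldots,[\fX_n]$. We work in the commutative ring $\Kh{\TT}$, with convolution as the product. The class of a point $\chi\in\TT$ is written $[\chi]$. The push-forward along $\chi\mapsto\chi^M$ is a ring homomorphism, denoted by $\Psi^M$. The symbol $\sum_\chi$ denotes the sum over the variety $\fX_1$, which is $\TT$ if $\sigma=1$ and is empty otherwise. We put $\kappa_M=\sum_\chi[\chi]^M$.

For $N\geq1$, let $\int_N$ denote the sum over $V\in\fX_N$ multiplied by $\nu_N/[\GL_N]$, where
$$
\nu_N=(1-q^{-1})^r(-q)^{rN}q^{-m\binom N2}.
$$
Define
$$
\by_N=\int_N[\det V],\qquad \by_0=1,\qquad \by_N=0\ \text{ for }N<0 .
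$$

\subsection{Extensions}

For Jordan modules $A,B$, let $\mu(A,B)$ be $1$ if there is a homomorphism $A\to B$ of rank one, and $0$ otherwise. Submodules and quotients of rank one are unique, so
\begin{equation}\label{eq:mu}
\mu(A,B)=\sum_\chi\mu(A,\chi)\,\mu(\chi,B).
\end{equation}

\begin{lem}\label{lem:ext}
Let $A,B$ be Jordan modules of ranks $a,b$ over an extension field of $k$. The stack of extensions $0\to A\to V\to B\to0$ in which $V$ is a Jordan module has class
$$
q^{mab}(1-q^{-1})^r\big(1+\mu(A,B)/\beta\big).
$$
\end{lem}

\begin{proof}
Let $L$ be the space of linear maps $B\to A$. An extension of modules is given by $m+1$ free off-diagonal blocks, modulo the action of $L$. So the stack of all extensions has class $q^{mab}$. The module $V$ is Jordan if and only if all the connecting maps
$$
\partial_j\colon\ker(N_j|_B)\longrightarrow\coker(N_j|_A)
$$
are non-zero. These are $r$ linear forms on the space of blocks, and we must find the relations among them.

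Let $S$ be $\Sigma_g$ with $r$ open discs removed. The twist $\sigma$ cancels in $L$, so $L$ is a local system on $S$, and extensions are classified by $H^1(S,L)$. Consider the exact sequence
$$
H^1(S,L)\longrightarrow H^1(\partial S,L)\longrightarrow H^2(S,\partial S;L).
$$
By Poincar\'e duality, a linear form on the middle term is a tuple $(\phi_j)$ of linear maps $A\to B$, with $\phi_j$ commuting with $U_j$. It vanishes on $H^1(S,L)$ if and only if all the $\phi_j$ are equal to one homomorphism of modules.

The form $\partial_j$ corresponds to the map $A\to\coker(N_j|_A)\cong\ker(N_j|_B)\to B$. Up to a scalar, this is the only map of rank one that commutes with $U_j$. So the $\partial_j$ are independent if $\mu(A,B)=0$. If $\mu(A,B)=1$, they satisfy exactly one relation, and all its coefficients are non-zero.

In the first case the proportion of Jordan extensions is $(1-q^{-1})^r$. In the second case it is
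$$
q^{1-r}\Big[\Big\{x\in\mathbb G_m^r:\sum x_j=0\Big\}\Big]=\frac{(q-1)^r+(-1)^r(q-1)}{q^r},
$$
which equals $(1-q^{-1})^r(1+1/\beta)$.
\end{proof}

We have $\nu_{a+b}\,q^{mab}(1-q^{-1})^r=\nu_a\nu_b$. Hence, integrating over the modules $V$ that have a (necessarily unique) submodule $A$ of rank $a$, we get
\begin{equation}\label{eq:hall}
\int_{a+b}f(A,V/A)=\int_a\int_b\big(1+\mu(A,B)/\beta\big)f(A,B).
\end{equation}
Note also that $\int_1=\beta\sum_\chi$.

\begin{lem}\label{lem:ends}
For Jordan modules $\chi,\chi'$ of rank one, put
\begin{align*}
S_N(\chi)&=\frac1\beta\int_N\mu(\chi,V)[\det V],\\
P_N(\chi,\chi')&=\frac1{\beta^2}\int_N\mu(\chi,V)\mu(V,\chi')[\det V].
\end{align*}
Then
\begin{align*}
S_N(\chi)&=\sum_{i\geq1}[\chi]^i\,\by_{N-i},\\
P_N(\chi,\chi')&=\frac{1_{\chi=\chi'}}{\beta}[\chi]^N+\sum_{i,i'\geq1}[\chi]^i[\chi']^{i'}\,\by_{N-i-i'}.
\end{align*}
The formula for $S_N$ also holds with $\mu(V,\chi)$ in place of $\mu(\chi,V)$.
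\end{lem}

\begin{proof}
The case $N=1$ is immediate. For $N\geq2$, equation \eqref{eq:hall} with $a=1$ gives
$$
S_N(\chi)=[\chi]\big(\by_{N-1}+S_{N-1}(\chi)\big).
$$
Taking $b=1$ gives the same recursion for quotients. Finally, \eqref{eq:hall} with $a=1$ gives
$$
P_N(\chi,\chi')=[\chi]\big(S_{N-1}(\chi')+P_{N-1}(\chi,\chi')\big).
$$
The formulas follow by induction.
\end{proof}

\subsection{The class of the quotient}

Put $w_d=(-q)^{-rd}q^{m\left(nd-\binom{d+1}2\right)}$ and $\bc_n=(1-q^{-1})^{-r}\by_n$. For $d<n$, write $n=hd+a$ with $0\leq a<d$, and let $b=d-a$. Set $\Lambda_{0,0}=1$, set $\Lambda_{i,j}=\beta\kappa_{(h+1)i+hj}$ for $i,j\geq1$, and set $\Lambda_{i,j}=0$ otherwise. Define
\begin{equation}\label{eq:cd}
\begin{split}
\bc_d={}&\sum_{i,j,i',j'\geq0}\Lambda_{i,j}\,\Lambda_{i',j'}\,\Psi^{h+1}(\by_{a-i-i'})\,\Psi^h(\by_{b-j-j'})\\
&+\beta\sum_{l<a}(a-1-l)\,\kappa_{n-(h+1)l}\,\Psi^{h+1}(\by_l)\\
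&+\beta\sum_{l<b}(b-1-l)\,\kappa_{n-hl}\,\Psi^h(\by_l)+\kappa_n .
\end{split}
\end{equation}

\begin{thm}\label{thm:relative}
In $\Kh{\TT}$ we have $[\cR_n]=(q-1)\sum_{d=1}^nw_d\,\bc_d$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:burnside}, it suffices to show that the stack of pairs $(V,\theta)$ with $\dim\ker\theta=d$ has class $w_d\bc_d$. Observe that $nd-\binom{d+1}2=\binom d2+d(n-d)$. We distinguish four cases.

\begin{itemize}
\item $n=d$. Here $\theta=0$, and the class is $\by_n/\nu_n=w_n\bc_n$.

\item $d<n<2d$. Submodules are totally ordered, so $\theta V\subsetneq\ker\theta$. The graded pieces of $\theta V\subset\ker\theta\subset V$ are $A,B,A$, of ranks $a,b,a$, where $\theta$ identifies the two outer ones. Such a pair is given by $A$, $B$, the two extensions $\ker\theta$ and $V/\theta V$, and the corner blocks. The corner blocks contribute $q^{ma^2}$.

If the two extensions are Jordan modules, so is $V$. Indeed, the kernel of $N_j$ on $V/\theta V$ lies in $B$, so its kernel on $V$ lies in $\ker\theta$. By Lemma \ref{lem:ext}, the class is $w_d$ times
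\begin{equation}\label{eq:AB}
\int_a\int_b\Big(1+\frac{\mu(A,B)}\beta\Big)\Big(1+\frac{\mu(B,A)}\beta\Big)[\det A]^{h+1}[\det B]^h,
\end{equation}
with $h=1$.

\item $n=2d$. Now $V$ is an extension of $B=\ker\theta$ by itself. The class is $w_d$ times
\begin{equation}\label{eq:BB}
\int_d\Big(1+\frac{\mu(B,B)}\beta\Big)[\det B]^h,
\end{equation}
with $h=2$.

\item $n>2d$. Let $V'=\theta V$ and $\theta'=\theta|_{V'}$. Then $\ker\theta'=\ker\theta$ and $\theta'\neq0$. To recover $(V,\theta)$ from $(V',\theta')$ is to give a module $V$ of rank $n$, an injection $i\colon V'\to V$ and a surjection $p\colon V\to V'$ with $pi=\theta'$. One then has $\theta=ip$.

As a diagram of vector spaces this datum is unique, and its automorphism group is $\Hom_k(V/iV',\ker p)$, of dimension $d^2$. The compatible lifts of each free generator form a torsor under the same group.

Every lift is a Jordan module. Indeed, if $N_jx=0$, then $p(x)$ lies in the line $\ker(N_j|_{V'})$, which is contained in $\theta'V'=p(iV')$. Since $\ker p=i(\ker\theta')$, it follows that $x\in iV'$.

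Thus passing from $(V',\theta')$ to $(V,\theta)$ multiplies the class by $q^{md^2}$ and the determinant by $\det(\ker\theta)$. By induction, the class is $w_d$ times \eqref{eq:AB} if $a>0$, and $w_d$ times \eqref{eq:BB} if $a=0$.
\end{itemize}

It remains to evaluate these two integrals. By \eqref{eq:mu}, the integral \eqref{eq:AB} equals
\begin{multline*}
\Psi^{h+1}(\by_a)\Psi^h(\by_b)+2\beta\sum_\chi\Psi^{h+1}\big(S_a(\chi)\big)\Psi^h\big(S_b(\chi)\big)\\
+\beta^2\sum_{\chi,\chi'}\Psi^{h+1}\big(P_a(\chi',\chi)\big)\Psi^h\big(P_b(\chi,\chi')\big).
\end{multline*}
Substitute the formulas of Lemma \ref{lem:ends}. The terms without $1_{\chi=\chi'}$ give the first sum in \eqref{eq:cd}. The terms with one such factor give the other two sums, and the term with two gives $\kappa_n$.

Similarly, \eqref{eq:BB} equals $\Psi^h\big(\by_d+\beta\sum_\chi P_d(\chi,\chi)\big)$, which is \eqref{eq:cd} for $a=0$.
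\end{proof}

The same tools give the class of the locus $\cR_n^{ir}$ of irreducible representations.

\begin{prop}\label{prop:irr}
Let $n\geq2$, and let $\mathbf z_n$ be the coefficient of $T^n$ in $-\big(\sum_{N\leq n}\by_NT^N\big)^{-1}$. Then $[\cR_n^{ir}]=(q-1)\nu_n^{-1}(\mathbf z_n-\beta\kappa_n)$.
\end{prop}

\begin{proof}
Let $\mathbf x_N$ be the part of $\by_N$ that comes from irreducible modules. Every Jordan module has a unique irreducible submodule $A$, and $\mu(A,B)=0$ unless $A$ has rank one. So \eqref{eq:hall} and Lemma \ref{lem:ends} give
$$
\by_N=\sum_{a\geq1}\mathbf x_a\,\by_{N-a}+\beta\sum_{i\geq2}\kappa_i\,\by_{N-i}\qquad(1\leq N\leq n).
$$
Hence $\mathbf z_n=\mathbf x_n+\beta\kappa_n$. Now apply Proposition \ref{prop:burnside}.
\end{proof}

\section{Parabolic data of Jordan type: explicit formulas}\label{sec:count}

\subsection{Counting points}

Choose the ring $R$ of Section \ref{sec:calc} so that it contains $1/2n$ and the roots of unity of order $2n$. In this subsection, $q$ also denotes the size of a finite field over $R$, so $q\equiv1\pmod{2n}$.

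For $\ell\mid n$, consider the following series with coefficients in $\ZZ[q,z]/(z^n-1)$:
$$
F_\ell(q,z,T)=\sum_{l\geq0}z^{ln/\delta}\,T^{\ell l}\prod_{i=1}^l\prod_{j=0}^{\ell-1}\big(1-q^iz^{jn/\ell}\big)^m .
$$
It factors uniquely as $\prod(1-q^az^cT^l)^{-f^{(\ell)}_{a,c,l}}$, where $a\geq0$, $c\in\ZZ/n$, $l\geq1$ and the exponents are integers. Define
$$
\sum_{N\geq0}y_N^{(\ell)}T^N=\prod_{a,l}\left(\frac{1-q^aT^l}{1-q^{a+1}T^l}\right)^{f^{(\ell)}_{a,0,l}} .
$$
For $\ell=1$ these are the polynomials $y_N$ of the introduction.

\begin{prop}\label{prop:count}
Let $\eta$ be a character of $\TT(\FF_q)$ of order $\ell\mid n$. The sum of the counting function of $\by_N$ against $\eta$ is $y_N^{(\ell)}$.
\end{prop}

\begin{proof}
Let $G=\GL_N(\FF_q)$. We use the following description of the irreducible characters of $G$ that do not vanish at $J$ \cite{GLL}, \cite[\S10]{DL}. Fix the usual identifications of the groups $\FF_{q^d}^\times$ with their duals. These characters $\xi_f$ are then indexed by the monic polynomials $f=\prod p^{l_p}$ of degree $N$ with $f(0)\neq0$, where the $p$ are irreducible. They satisfy
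$$
\xi_f(J)=(-1)^{N-\sum l_p},\qquad\frac{|G|}{\xi_f(1)}=q^{\binom N2}\prod_p\prod_{i=1}^{l_p}(q^{i\deg p}-1).
$$
The central character $\omega_f$ is the product of the roots of $f$. Tensoring by a character of the determinant multiplies all the roots by the corresponding scalar.

Let $\eta_1,\eta_2$ be characters of $\FF_q^\times$, and consider $\sum_{A,B}\eta_1(\det A)\eta_2(\det B)[A,B]$. By Schur orthogonality, it acts as zero on an irreducible representation unless the representation is fixed by both twists. In that case it acts as $(|G|/\xi(1))^2$ times the commutator of two intertwining operators, where $\xi$ is the character. The group of twists fixing the representation is cyclic, so this commutator is trivial.

The centralizer of $J$ has order $(q-1)q^{N-1}$, and $m\equiv r\pmod 2$. Frobenius' formula therefore shows that the sum in the statement is
\begin{equation}\label{eq:frob}
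\sum_f\omega_f(\sigma^{-1})\prod_p\prod_{i=1}^{l_p}(1-q^{i\deg p})^m .
\end{equation}
Here $f$ runs over the polynomials fixed by all the components of $\eta$. These are the polynomials of the form $f(x)=f_0(x^\ell)$.

Let $p_0\neq x$ be monic and irreducible of degree $d$. Let $\zeta(p_0)$ be the product of its roots, raised to the power $(q-1)/n$. If $\zeta(p_0)^{n/\ell}$ has order $o$, then $p_0(x^\ell)$ has $\ell/o$ irreducible factors, each of degree $do$.

Identify the $n$-th roots of unity in $\FF_q$ with those in $\CC$. Since $(-1)^{(q-1)/n}=1$, we can do this so that each factor $p_0(x^\ell)$ contributes $\zeta(p_0)^{n/\delta}$ to $\omega_f(\sigma^{-1})$. Moreover,
$$
(1-t^o)^{\ell/o}=\prod_{j=0}^{\ell-1}\big(1-t\,\zeta(p_0)^{jn/\ell}\big).
$$
Hence the generating series of \eqref{eq:frob} is $\prod_{p_0}F_\ell(q^d,\zeta(p_0),T^d)$.

Finally, $\prod_{p_0}(1-\zeta(p_0)^ct^d)^{-1}$ is a sum over monic polynomials, weighted by a character of the product of the roots. It equals $1$ for $c\neq0$ in $\ZZ/n$, and $(1-t)/(1-qt)$ for $c=0$. Applying this to each factor of $F_\ell$ proves the claim.
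\end{proof}

\subsection{The groups $\GL_n$ and $\SL_n$}

For $\ell\mid n$, let $c_d^{(\ell)}$ be the rational function obtained from $\bc_d$ by the substitutions
$$
\Psi^M(\by_N)\longmapsto y_N^{(\ell/\gcd(\ell,M))},\qquad
\kappa_M\longmapsto\begin{cases}(q-1)^{2g}&\text{if }\sigma=1\text{ and }\ell\mid M,\\0&\text{otherwise.}\end{cases}
$$
By Proposition \ref{prop:count}, it is the sum of the counting function of $\bc_d$ against any character of order $\ell$. Since $\by_1=\beta\kappa_1$, the function $c_d^{(1)}$ is the $c_d$ of the introduction. Let $\phi_{2g}(\ell)$ be the number of elements of order $\ell$ in $(\ZZ/n)^{2g}$.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item In $\Kh{k}$ we have $[\cR_{\GL_n}(\Sigma_g,Q)]=(q-1)\sum_{d=1}^nw_dc_d$.
\item For $k=\CC$ and $q=uv$, the $E$-polynomial of $\cR_{\SL_n}(\Sigma_g,Q)$ is
\begin{equation}\label{eq:SL}
(q-1)^{1-2g}\sum_{d=1}^nw_d\sum_{\ell\mid n}\phi_{2g}(\ell)\,c_d^{(\ell)} .
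\end{equation}
\item If $g=0$, then \eqref{eq:SL} is the class of $\cR_{\SL_n}(\Sigma_g,Q)$ in $\Kh{k}$.
\item If $n$ is prime, then the part of \eqref{eq:SL} with $d<n$ equals
$$
[\cR_{\SL_n}(\Sigma_g,Q)]-[\fX_{\SL_n}(\Sigma_g,Q)]/[\PGL_n]\in\Kh{k}.
$$
\end{enumerate}
\end{thm}

\begin{proof}
(1) Push Theorem \ref{thm:relative} forward to a point. The image of $\by_N$ is Tate by Corollary \ref{cor:tate}. It therefore equals $y_N$, by Proposition \ref{prop:count} with $\eta=1$.

(2) The torus $\TT$ acts on the pairs $(V,\theta)$ by rescaling the $A_i$ and $B_i$, and $t\in\TT$ multiplies $\det V$ by $t^n$. So the counting function of $[\cR_n]$ is invariant under $n$-th powers, and its Fourier transform is supported on the characters of order dividing $n$. By Fourier inversion, its value at $1$ is \eqref{eq:SL}, for every finite field over $R$. A rational function with integer values at infinitely many integers is a polynomial. Katz's theorem \cite[Appendix]{HRV}, which says that a polynomial point count equals the $E$-polynomial, now gives the claim.

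(3) If $g=0$, then $\TT$ is a point, and this is (1).

(4) Take the fibre of Theorem \ref{thm:relative} over $1\in\TT$. The term with $d=n$ gives $[\fX_{\SL_n}(\Sigma_g,Q)]/[\PGL_n]$. It suffices to show that every monomial in \eqref{eq:cd} has a Tate fibre, since the count in (2) then determines it.

Give $\Psi^M(\by_N)$ degree $MN$, and give $\kappa_M$ degree $M$. Up to a unit, a factor of degree $s$ is the class of a $\TT$-variety with an action of $\TT$ that lifts multiplication by $t^s$. In each monomial the degrees add up to $n$.

If at least two factors have positive degree, then the degrees have no common divisor, because $n$ is prime. A suitable combination of the actions then lifts the translation action of $\TT$. So the total space is the product of $\TT$ and the fibre, and the fibre is Tate by Corollary \ref{cor:tate}. If only one factor has positive degree, it is $\kappa_n$ or $\Psi^n(\by_1)=\beta\kappa_n$, and the fibre of $\kappa_n$ is finite.
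\end{proof}

\begin{ex}\label{ex:2}
For $n=2$ and $\sigma=1$, formula \eqref{eq:SL} is $q^{2g-2}$ times
\begin{multline*}
(q^2-1)^m+\tfrac12(2^{2g}+q-3)(q-1)^m+\tfrac{(-1)^r}2(2^{2g}+q-1)(q+1)^m\\
+2^{2g}\big((q-1)^r+(-1)^r(q-1)\big).
\end{multline*}
For $\sigma=-1$ it is $q^{2g-2}$ times
$$
(q^2-1)^m+(2^{2g-1}-1)(q-1)^m-(-1)^r2^{2g-1}(q+1)^m .
$$
These are the formulas of \cite{GP}, apart from the sign $(-1)^r$ in the third term for $\sigma=1$. That sign appears in the class of the representation variety quoted there, but is missing from the final statement. With it, the case $g=r=1$ gives $q^2-2q-3$, as in \cite{LMN}.
\end{ex}

\begin{ex}
For $n=3$ and $\sigma\neq1$, formula \eqref{eq:SL} is $q^{3m-2r}$ times
$$
\big((q^2-1)(q^3-1)\big)^m-\big((q-1)(q^2-1)\big)^m+3^{2g-1}\big((q-1)^{2m}-(q^2+q+1)^m\big).
$$
For $n=3$ and $\sigma=1$, the sphere with three punctures gives $3q^2-7q+6$. By Proposition \ref{prop:irr}, the irreducible locus accounts for $q^2$. The remainder, $(q-2)(2q-3)$, agrees with a direct count of the orbits of unitriangular triples.
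\end{ex}

\begin{rmk}\label{rmk:limit}
Theorem \ref{thm:relative} keeps track of determinants in every rank, but Lemma \ref{lem:handle} does not, since it integrates over all $A,B\in\GL_N$. This is why, for $g\geq1$, we obtain the $E$-polynomial of the $\SL_n$-representation variety and not its virtual class. The localization is used in each of the averages of Section \ref{sec:rep}, and we do not know whether it can be removed.
\end{rmk}

\end{document}
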